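\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\I}{\mathbb I}
\newcommand{\UU}{\mathcal U}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Cart}{\mathrm{Cart}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Un}{\operatorname{Un}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[Two-sided cartesian families over arbitrary types]{Two-sided cartesian families over arbitrary types and their straightening}
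\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize two-sided cartesian families in simplicial homotopy type theory without any hypothesis on the base types or on the family. A family of Rezk types is two-sided cartesian exactly when it has unital, commuting transport maps that represent its dependent hom-types. No coherence is required of these data, and innerness is a consequence. This extends Weinberger's characterization theorem and two-sided Yoneda Lemma from Rezk bases to all types, and shows that two-sidedness can be tested on the square $\Delta^1\times\Delta^1$.

We then use the criterion in triangulated type theory to prove a two-sided straightening theorem: for all crisp types $A$ and $B$, crisp two-sided cartesian families correspond to crisp functors $A\times B^\circ\to\Cat$, where $B^\circ$ is the opposite of the category generated by $B$.
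\end{abstract}

\maketitle

\section{Introduction}

\subsection{Synthetic higher category theory}

Simplicial type theory \cite{RS17} adds a directed interval $\I$ to homotopy type theory. Every type thereby acquires arrows. The \emph{Rezk types}, in which arrows compose and isomorphisms are identifications, play the role of $(\infty,1)$-categories. Many types of interest, such as universes and horns, are not Rezk.

Triangulated type theory \cite{GWB24} adds modalities, among them a modality $\flat$ of global, or \emph{crisp}, elements. In it, Gratzer, Weinberger and Buchholtz constructed a category $\Sp$ of groupoids and a category $\Cat$ of categories \cite{GWB24,GWB26}. The latter classifies crisp cocartesian families over every crisp type.

\subsection{Two-sided cartesian families}

A two-sided cartesian family $P:A\to B\to\UU$ varies covariantly in $A$ and contravariantly in $B$, in a compatible way. The main theorem of \cite[Theorem~4.8]{Wei24}, modelled on \cite[Theorem~7.1.4]{RV22}, characterizes these families by the existence of certain adjoints that preserve (co)cartesian arrows. It assumes that $A$ and $B$ are Rezk and that $P$ is isoinner.

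We remove all three assumptions. For arrows $u:a\to a'$ and $v:b\to b'$, let $P_{u,v}(d,e)$ be the type of dependent arrows over $(u,v)$ from $d$ to $e$. Theorem~\ref{thm:main} says that \emph{an arbitrary family $P$ over arbitrary types is two-sided cartesian if and only if its bifibers $P(a,b)$ are Rezk and there are maps $u_!$ and $v^*$ between them with}
\[
\id_!\,e=e=\id^*e,\qquad u_!v^*z=v^*u_!z,\qquad P_{u,v}(d,e)\simeq\hom_{P(a',b)}(u_!d,v^*e).
\]
Any families of identifications and equivalences will do. They need not be the canonical ones, and they are subject to no laws.

Two-sided families are meant to present bifunctors into $\Cat$. It is pointed out in \cite{Wei24} that this could not yet be expressed in the type theory. Theorem~\ref{thm:straight} proves it: \emph{for all crisp types $A$ and $B$,}
\[
\flat\{P:A\to B\to\UU\mid P\text{ is two-sided cartesian}\}\;\simeq\;\flat(A\times B^\circ\to\Cat).
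\]
Here $B^\circ$ is the opposite of the category generated by $B$, realized as its category of corepresentable functors.

\subsection{Structure of the paper}

Section~\ref{sec:inner} collects facts on inner families, and Section~\ref{sec:cocart} treats one variable. The characterization theorem is in Section~\ref{sec:two}, followed by the Yoneda Lemma in Section~\ref{sec:yon}. Section~\ref{sec:disc} discusses discrete families and the sharpness of the criteria. These sections use no modalities. Section~\ref{sec:straight} proves the straightening theorem, using technical results from two appendices.

\subsection{Contribution}

Compared with \cite{Wei24}, the characterization theorem holds over all types and contains two new criteria. One is the criterion displayed above. The other says that it suffices to test $P$ on products of two arrows. Already in one variable we obtain a strengthening: a family of Rezk types with representable dependent hom-types is automatically inner and cocartesian (Theorem~\ref{thm:one}).

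The straightening theorem contains the classification of cocartesian families of \cite{GWB26} as the case $B=\mathbf 1$, and uses it as an input. The case $A=\mathbf 1$ turns cartesian families into cocartesian ones with the same fibers.

\subsection{Related work}

Two-sided fibrations are due to Street \cite{Str74}. Cocartesian families in simplicial type theory are developed in \cite{BW23}, and their adjoint criteria further in \cite{Wei24b,Los26}. There innerness is part of the definition. The discrete precursor of Theorem~\ref{thm:one} is the fact that covariant families are inner \cite[\S8]{RS17}. That an arbitrary natural isomorphism can force a canonical map to be invertible is a theme of Lack \cite{Lac12}. A discrete Yoneda Lemma over arbitrary simplicial spaces is due to Rasekh \cite{Ras23}.

For ordinary $\infty$-categories, two-sided straightening is known, see Haugseng--Hebestreit--Linskens--Nuiten \cite{HHLN23}, and dualization of fibrations goes back to \cite{BGN18}. What is new here is a proof inside type theory, over bases that need not be categories. We do not use those results, but our formulas are the ones suggested by the classical fibered Yoneda Lemma. One-sided straightening in other internal or synthetic settings is treated in \cite{Mar22,SW26,CRS26}, and a $1$-categorical dependent two-sided version in \cite{CN26}.

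We take the construction of classifying types from \cite{LOPS18,GWB24}. Appendix~\ref{app:cyl} uses the dual of the based Segal condition of Pugh--Sterling \cite{PS25}, whose connection with mapping cylinders is studied in \cite{BSWY26}.

\section{Inner families over arbitrary types}\label{sec:inner}

\subsection{Conventions}

We work in the type theory of \cite{RS17}, with univalence and with shapes regarded as types \cite[\S2.4]{BW23}. Reversing $\I$ dualizes every argument, and we use dual statements freely.

Put $\Delta^n=\{\gamma:\I^n\mid\gamma_1\ge\dots\ge\gamma_n\}$ and $\Lambda^2_1=\{(x,y):\Delta^2\mid y=0\vee x=1\}$. Faces and degeneracies are named by their vertices. Thus a triangle $\sigma:\Delta^2\to X$ has edges $\sigma_{01}(x)=\sigma(x,0)$, $\sigma_{12}(y)=\sigma(1,y)$ and $\sigma_{02}(x)=\sigma(x,x)$. An arrow $u:\I\to X$ has degenerate triangles $u_{011}(x,y)=u(x)$ and $u_{001}(x,y)=u(y)$.

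For a family $Q:X\to\UU$, let $Q_u(d,e)$ be the type of sections of $Q\circ u$ with endpoints $d$ and $e$. Dependent arrows over an identity are called \emph{vertical}. The family is \emph{covariant} if $\sum_eQ_u(d,e)$ is always contractible. It is \emph{inner} if, over every triangle, sections extend uniquely from $\Lambda^2_1$ to $\Delta^2$. It is \emph{isoinner} if moreover its fibers are Rezk.

We use these facts from \cite[\S\S8--10]{RS17}. In a Segal type, $\hom(c,-)$ is covariant, $\hom(-,c)$ is contravariant, hom-types are discrete, and the Yoneda Lemma holds. Covariant families have discrete fibers, and discrete types are Rezk. Products of Rezk types are Rezk, with arrows and isomorphisms given componentwise.

\subsection{Dependent composition}

Let $Q$ be inner. Dependent arrows $f$ over $\sigma_{01}$ and $g$ over $\sigma_{12}$ with matching endpoints have a composite $g\circ_\sigma f$ over $\sigma_{02}$. Since $X$ is arbitrary, the triangle $\sigma$ matters. We omit it when it is clear, in particular when it is degenerate. The next lemma is standard; see \cite{RS17,JKL26} for the case of Segal types.

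\begin{lemma}[Calculus of dependent arrows]\label{lem:calc}
Let $Q$ be inner.
\begin{enumerate}
\item A section over an $n$-simplex is determined uniquely by an arbitrary section over its spine.
\item Composition is associative over every tetrahedron, and identities are units over degenerate triangles.
\item A dependent square over $w:\I\times\I\to X$ with given boundary is the same as an identification of the two composites of boundary arrows, formed over the two triangles of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\ge2$, the inclusion of $\{\gamma_n=0\vee\gamma_{n-1}=1\}$ into $\Delta^n$ is a retract of $\I^{n-2}\times\Lambda^2_1\subseteq\I^{n-2}\times\Delta^2$. The retraction replaces $\gamma_j$ by $\gamma_j\vee\dots\vee\gamma_{n-1}$ for $j<n$. This subshape is $\Delta^{n-1}$ with an arrow attached at its last vertex, so (1) follows by induction.

Associativity follows from (1) for $n=3$, and degenerate dependent triangles witness the unit laws. For (3), a square is a pair of triangles with a common diagonal, and a triangle with edges $f,g,h$ is an identification $g\circ f=h$.
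\end{proof}

For a triangle $\sigma$ and $x:\I$, let $\sigma^x$ be the arrow $y\mapsto\sigma(x\vee y,y)$ from $\sigma(x,0)$ to $\sigma(1,1)$. Note that $\sigma^1=\sigma_{12}$.

\begin{lemma}[A test for innerness]\label{lem:test}
A family $Q$ is inner if and only if, for every triangle $\sigma$, section $d$ over $\sigma_{01}$ and element $e:Q(\sigma(1,1))$, the map
\[
\ev_1:\prod_{x:\I}Q_{\sigma^x}(d_x,e)\to Q_{\sigma_{12}}(d_1,e)
\]
is an equivalence.
\end{lemma}

\begin{proof}
The two triangles of the square $(x,y)\mapsto\sigma^x(y)$ are $\sigma$ and the degenerate triangle $\sigma_{022}$. If $Q$ is inner, Lemma~\ref{lem:calc} identifies the fiber of $\ev_1$ over $g$ with the contractible type $\sum_m(g\circ_\sigma d=m)$.

Conversely, summing over $d$ and $e$ gives an equivalence from a type $T$ of dependent squares to the type of sections over $\Lambda^2_1$. A section $s$ over $\Delta^2$ gives the element $(x,y)\mapsto s(x\vee y,y)$ of $T$, and restricting it to $\Delta^2$ returns $s$. Both operations commute with restriction to $\Lambda^2_1$. So the restriction map from $\Delta^2$ to $\Lambda^2_1$ is a retract of an equivalence.
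\end{proof}

\section{Cocartesian families}\label{sec:cocart}

\subsection{Local lifts}

\begin{definition}[Cocartesian arrows and families, cf.\ {\cite[\S5]{BW23}}]
Let $Q:X\to\UU$ be isoinner. An arrow $f:Q_u(d,e)$ is \emph{cocartesian} if
\[
-\circ_\sigma f:Q_{\sigma_{12}}(e,e')\to Q_{\sigma_{02}}(d,e')
\]
is an equivalence for all $e'$ and all triangles $\sigma$ with $\sigma_{01}=u$. It is \emph{locally cocartesian} if this holds for $\sigma=u_{011}$. The family is \emph{cocartesian} if every $u$ has a cocartesian lift $d\to u_!d$ at every $d:Q(u0)$. A \emph{cocartesian functor} is a fiberwise map that preserves cocartesian arrows.
\end{definition}

We call $Q_u(d,-)$ \emph{representable} if there are $e:Q(u1)$ and a family of equivalences $\theta:\hom_{Q(u1)}(e,e')\simeq Q_u(d,e')$. This makes sense for every family.

\begin{lemma}[Representations and lifts]\label{lem:rep}
Let $Q$ be isoinner and let $\theta$ be a representation of $Q_u(d,-)$. Then $\theta(k)$ is locally cocartesian if and only if $k$ is invertible. The type of locally cocartesian lifts of $u$ at $d$ is a proposition, and it holds exactly when $Q_u(d,-)$ is representable.
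\end{lemma}

\begin{proof}
By Lemma~\ref{lem:calc}(3), the family $Q_u(d,-)$ is covariant, with transport given by postcomposition. The Yoneda Lemma gives $\theta(k)=k\circ f$, where $f=\theta(\id)$. Hence $f$ is locally cocartesian. By associativity, $k\circ f$ is locally cocartesian if and only if $-\circ k$ is an equivalence, that is, $k$ is invertible. So the type of locally cocartesian lifts is $\sum_{e'}(e\cong e')$, which is contractible. Conversely, a locally cocartesian lift is a representation by definition.
\end{proof}

In particular, a vertical arrow is locally cocartesian exactly when it is invertible.

\begin{lemma}[Filling open boxes]\label{lem:box}
Let $Q$ be isoinner, and let $w:\I\times\I\to X$ be such that each arrow $w(t,-)$ has all locally cocartesian lifts. Let $m$ be a section over $w(-,0)$. Let $f$ and $n$ be dependent arrows over $w(0,-)$ and $w(1,-)$ starting at $m_0$ and $m_1$, with $f$ locally cocartesian. Then the type of dependent squares over $w$ with sides $m,f,n$ is contractible.
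\end{lemma}

\begin{proof}
Take the locally cocartesian lifts $m_t\to p_t$ of the arrows $w(t,-)$. A square with side $m$ is a section of the family
\[
t\mapsto\sum_{e}Q_{w(t,-)}(m_t,e)\simeq\sum_e\hom(p_t,e).
\]
So the squares in question correspond to families of vertical arrows $k_t:p_t\to g_t$ with prescribed $k_0$ and $k_1$. Here $k_0$ is invertible by Lemma~\ref{lem:rep}. Such a family is a square over $(t,s)\mapsto w(t,1)$, whose two triangles are degenerate. By Lemma~\ref{lem:calc}(3), these families form the type $\sum_g(g\circ k_0=k_1\circ p)$. As the fibers are Rezk, we may assume that $k_0$ is an identity, and then this type is contractible.
\end{proof}

\begin{corollary}[From local to global]\label{cor:global}
Let $Q$ be isoinner, and let $\sigma$ be a triangle such that each arrow $s\mapsto\sigma(t\vee s,t)$ has all locally cocartesian lifts. If $f$ is locally cocartesian over $\sigma_{01}$, then $-\circ_\sigma f$ is an equivalence.
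\end{corollary}

\begin{proof}
The square $w(t,s)=\sigma(t\vee s,t)$ has triangles $\sigma$ and $\sigma_{022}$. Apply Lemma~\ref{lem:box} with $m$ any arrow over $\sigma_{02}$ and $n$ an identity. The resulting contractible type is $\sum_g(g\circ_\sigma f=m)$.
\end{proof}

\subsection{Characterization}

A \emph{left adjoint right inverse (LARI)} of a map $p:Y\to Z$ is a section $\chi$ such that all maps $\hom(\chi z,y)\to\hom(z,py)$ induced by $p$ are equivalences.

\begin{theorem}[Characterization of cocartesian families]\label{thm:one}
For any type $X$ and any family $Q:X\to\UU$, the following are equivalent.
\begin{enumerate}
\item $Q$ is cocartesian.
\item The fibers of $Q$ are Rezk, and every $Q_u(d,-)$ is representable.
\item $Q$ is isoinner, and $\ev_0:\prod_tQ(ut)\to Q(u0)$ has a LARI for every $u$.
\item $Q$ is isoinner, and $\widetilde Q^{\,\I}\to X^\I\times_X\widetilde Q$ has a LARI, where $\widetilde Q$ is the total type.
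\end{enumerate}
In this case every locally cocartesian arrow is cocartesian.
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is clear.
\begin{description}
\item[$(2)\Rightarrow(1)$] Take $\sigma,d,e$ as in Lemma~\ref{lem:test}, and put $C=Q(\sigma(1,1))$. Representability gives a map $p:\I\to C$ and equivalences $Q_{\sigma^x}(d_x,e)\simeq\hom_C(p_x,e)$. Since $\hom_C(-,e)$ is contravariant, evaluation at $x=1$ is an equivalence. So $Q$ is inner, hence isoinner. It has locally cocartesian lifts by Lemma~\ref{lem:rep}, and these are cocartesian by Corollary~\ref{cor:global}.
\item[$(1)\Rightarrow(3),(4)$] Let $\chi$ pick the cocartesian lifts. The fibers of the maps on hom-types are the types of squares in Lemma~\ref{lem:box}, with $w(t,s)=u(s)$ for (3) and arbitrary $w$ for (4).
\item[$(3)\text{ or }(4)\Rightarrow(2)$] Let $f$ be the value of the LARI at $(u,d)$. Consider those fibers for $w(t,s)=u(s)$ and $m=\id_d$. They are the types $\sum_k(k\circ f=n)$, so $f$ is locally cocartesian.\qedhere
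\end{description}
\end{proof}

This does not contradict the existence of locally cocartesian functors that are not cocartesian fibrations. Condition (2) is internal, so it asks for representations that vary with $u$.

\begin{corollary}[Transport preserves cocartesian arrows]\label{cor:transp}
Let $Q$ be cocartesian, let $w:\I\times\I\to X$, and let $m$ be a cocartesian arrow over $w(-,0)$. Then $t\mapsto w(t,-)_!\,m_t$ is a cocartesian arrow over $w(-,1)$.
\end{corollary}

\begin{proof}
If $f$ is cocartesian, then $g$ is cocartesian if and only if $g\circ_\sigma f$ is. Indeed, it suffices to test against vertical arrows $k$, and $(k\circ g)\circ_\sigma f=k\circ(g\circ_\sigma f)$. Now let $p$ be the arrow in the statement. The lifts $\ell_t:m_t\to p_t$ form a square, so $p\circ\ell_0=\ell_1\circ m$. Apply the first observation twice.
\end{proof}

\section{Two-sided cartesian families}\label{sec:two}

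\subsection{Definition}

Let $A$ and $B$ be types. We regard $P:A\to B\to\UU$ also as a family over $A\times B$. It is \emph{cocartesian on the left} if it is isoinner and all arrows $(u,\id_b)$ have cocartesian lifts. Dually, it is \emph{cartesian on the right} if it is isoinner and all arrows $(\id_a,v)$ have cartesian lifts $v^*e\to e$.

Suppose that both hold. Let $u:a\to a'$ and $v:b\to b'$. Composition with a cocartesian lift of $u$ and a cartesian lift of $v$ gives an equivalence
\begin{equation}\label{eq:theta}
\Theta:\hom_{P(a',b)}(u_!d,v^*e)\simeq P_{u,v}(d,e).
\end{equation}
For $z:P(a,b')$, let $\kappa:u_!v^*z\to v^*u_!z$ be the arrow that $\Theta$ sends to the composite $v^*z\to z\to u_!z$.

\begin{definition}[Two-sided cartesian families]\label{def:two}
The family $P$ is \emph{two-sided cartesian} if it is cocartesian on the left and cartesian on the right, and $\kappa$ is always invertible.
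\end{definition}

For Rezk types $A$ and $B$ this is \cite[Definition~4.6]{Wei24}, by \cite[Proposition~4.3]{Wei24}. Call $P$ \emph{separately fibered} if it is isoinner, every $P(-,b)$ is cocartesian and every $P(a,-)$ is cartesian.

\begin{lemma}[One variable at a time]\label{lem:sep}
A family is separately fibered if and only if it is cocartesian on the left and cartesian on the right.
\end{lemma}

\begin{proof}
The ``if'' direction is clear. Let $P$ be separately fibered and let $f$ be cocartesian in $P(-,b)$. By duality it suffices to show that $-\circ f$ is an equivalence over every triangle $(\alpha,\beta)$ in $A\times B$ whose first edge is the one under $f$. In particular, $\beta_{01}$ is constant.

If $\beta=v_{001}$ is degenerate, the arrows in Corollary~\ref{cor:global} are constant in $B$, so that corollary applies. Dually, if $c$ is cartesian in some $P(a,-)$, then $c\circ-$ is an equivalence over every triangle with the appropriate last edge whose $A$-component has the form $h_{011}$.

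In general, let $e'$ lie over the last vertex, and let $c$ be the cartesian lift of $\beta_{12}$ at $e'$. Associativity over the tetrahedron $(\alpha_{0122},\beta_{0112})$ gives
\[
(c\circ g)\circ_{(\alpha,\beta)}f=c\circ(g\circ f).
\]
The two compositions with $c$ take place over $(\alpha_{122},\beta_{112})$ and $(\alpha_{022},\beta)$, so they are equivalences. The map $g\mapsto g\circ f$ is formed in $P(-,b)$, so it is an equivalence too. Hence so is $-\circ_{(\alpha,\beta)}f$.
\end{proof}

\subsection{Characterization}

\begin{theorem}[Characterization of two-sided cartesian families]\label{thm:main}
For any types $A,B$ and any family $P:A\to B\to\UU$, the following are equivalent.
\begin{enumerate}
\item $P$ is two-sided cartesian.
\item The bifibers of $P$ are Rezk, and there are maps
\[
u_!:P(a,b)\to P(a',b),\qquad v^*:P(a,b')\to P(a,b),
\]
given for all $u:a\to a'$ and $b$, respectively all $v:b\to b'$ and $a$, together with families of
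\begin{enumerate}
\item identifications $\id_!\,e=e$ and $\id^*e=e$,
\item identifications $u_!v^*z=v^*u_!z$,
\item equivalences $P_{u,v}(d,e)\simeq\hom_{P(a',b)}(u_!d,v^*e)$.
\end{enumerate}
\item For all $u:\I\to A$ and $v:\I\to B$, the family $(u\times v)^*P$ over $\I\times\I$ is two-sided cartesian.
\item $P$ is separately fibered, and each transport map $u_!:P(a,-)\to P(a',-)$ is a cartesian functor.
\item $P$ is separately fibered, and each lifting map $\chi_u:P(a,-)\to\prod_tP(ut,-)$ is a cartesian functor.
\end{enumerate}
They are also equivalent to the duals of \textup{(4)} and \textup{(5)}. The maps in \textup{(2)} necessarily agree with the cocartesian and cartesian transport maps.
\end{theorem}

By Theorem~\ref{thm:one}, $\chi_u$ is the LARI of evaluation at $0$. Thus (4), (5) and their duals are the transport and lifting criteria of \cite[Theorem~4.8]{Wei24}, stated arrow by arrow.

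\begin{proof}
Condition (1) is self-dual, so we need not treat the duals.
\begin{description}
\item[$(1)\Leftrightarrow(4)$] By Lemma~\ref{lem:sep} we may assume that $P$ is cocartesian on the left and cartesian on the right. Consider the lifts
\[
c:v^*z\to z,\quad f:z\to u_!z,\quad f':v^*z\to u_!v^*z,\quad c':v^*u_!z\to u_!z.
\]
Lifting $u$ at each point of $c$ gives a square, so $(u_!c)\circ f'=f\circ c$. By the definition of $\kappa$ and associativity, also $(c'\circ\kappa)\circ f'=f\circ c$. Since $f'$ is cocartesian, $u_!c=c'\circ\kappa$. By the dual of Lemma~\ref{lem:rep}, $u_!c$ is cartesian if and only if $\kappa$ is invertible.

\item[$(1)\Rightarrow(2)$] Take the transport maps. Identities are locally cocartesian and locally cartesian, which gives (a). The isomorphisms $\kappa$ give (b), and \eqref{eq:theta} gives (c).

\item[$(2)\Rightarrow(4)$] By (a) and (c), $P_{u,\id}(d,-)$ is represented by $u_!d$. By Theorem~\ref{thm:one}, each $P(-,b)$ is cocartesian, with transport $u_!$. Dually, each $P(a,-)$ is cartesian, with transport $v^*$. Using (c) twice, we get
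\[
P_{u,v}(d,e)\simeq\hom(u_!d,v^*e)\simeq P_{\id,v}(u_!d,e).
\]

To see that $P$ is inner, take a triangle $(\alpha,\beta)$ and $d,e$ as in Lemma~\ref{lem:test}. Put $Q=P(\alpha(1,1),-)$ and $p_x=(\alpha^x)_!\,d_x$. Then $p$ is a section of $Q$ over $\beta_{01}$, and
\[
P_{\alpha^x,\beta^x}(d_x,e)\simeq Q_{\beta^x}(p_x,e).
\]
The family $Q$ is cartesian, hence inner. By Lemma~\ref{lem:test}, evaluation at $x=1$ is an equivalence for the right-hand side, hence also for the left. So $P$ is inner by the same lemma.

Finally, put $v_t=v(t\vee-)$. By the dual of Corollary~\ref{cor:transp}, the section $t\mapsto v_t^*z$ is the cartesian lift of $v$ at $z$. Its image under $u_!$ is $t\mapsto u_!v_t^*z$. By (b) and function extensionality, this section equals $t\mapsto v_t^*u_!z$, which is again cartesian.

\item[$(4)\Leftrightarrow(5)$] The dependent hom-types of $\prod_tP(ut,-)$ are products of representables. By the duals of Theorem~\ref{thm:one} and Lemma~\ref{lem:rep}, this family is cartesian, and an arrow in it is cartesian exactly when all its components are. By Corollary~\ref{cor:transp}, the component of $\chi_u$ at $t$ is $u(t\wedge-)_!$. For $t=1$ this is $u_!$.

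\item[$(2)\Leftrightarrow(3)$] Condition (2) is stable under pullback along $u\times v$, so it implies (3). Assume (3). Taking one or both arrows constant shows that the bifibers are Rezk and that $P_{u,\id}(d,-)$ and $P_{\id,v}(-,e)$ are representable. Let $u_!d$ and $v^*e$ be the representing objects. Their uniqueness gives (a). It also shows that they agree with the transport maps of $(u\times v)^*P$ along the arrow $0\to1$. Conditions (b) and (c) for that family now give (b) and (c) for $P$.\qedhere
\end{description}
\end{proof}

\begin{corollary}[Closure properties]
Over arbitrary types, two-sided cartesian families are closed under dependent products and under pullback along products of maps.
\end{corollary}

\begin{proof}
Both operations preserve condition (2) of Theorem~\ref{thm:main}.
\end{proof}

\section{Two-sided Yoneda Lemma}\label{sec:yon}

An \emph{initial contraction} of a type $A$ consists of a point $a_0$ and a family of arrows $H(a):a_0\to a$ with $H(a_0)=\id$. \emph{Terminal contractions} are dual. An initial object gives an initial contraction. So does $\id_a$ in the coslice $a\downarrow A$ of \emph{any} type, via $H(u)(s)=u(s\wedge-)$.

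A section of $P$ is \emph{two-sided cartesian} if it sends the arrows $(u,\id)$ to cocartesian arrows and the arrows $(\id,v)$ to cartesian arrows. The following extends \cite[Proposition~6.4, Theorems~6.5 and~6.6]{Wei24}.

\begin{theorem}[Yoneda Lemma over arbitrary types]\label{thm:yon}
Let $(a_0,H)$ be an initial contraction of $A$, let $(b_0,H')$ be a terminal contraction of $B$, and let $P:A\to B\to\UU$ be two-sided cartesian. Then evaluation at $(a_0,b_0)$ is an equivalence from the type of two-sided cartesian sections to $P(a_0,b_0)$. In particular, this applies to two-sided cartesian families over $(a\downarrow A)\times(B\downarrow b)$, for arbitrary $A$ and $B$.
\end{theorem}

\begin{proof}
For $z:P(a_0,b_0)$ put $s_z(a,b)=H(a)_!\,H'(b)^*z$. This section is cocartesian in $a$, by Corollary~\ref{cor:transp} for the square $(t,s)\mapsto H(ut)(s)$ and an identity arrow $m$. Dually, $b\mapsto H'(b)^*z$ is cartesian, and $H(a)_!$ preserves this by Theorem~\ref{thm:main}. Clearly $s_z(a_0,b_0)=z$.

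If $s$ is two-sided cartesian, uniqueness of lifts gives
\[
s(a,b)=H(a)_!\,s(a_0,b)=H(a)_!\,H'(b)^*s(a_0,b_0).
\]
Since being two-sided cartesian is a proposition, $z\mapsto s_z$ is inverse to evaluation.
\end{proof}

Taking $B=\mathbf 1$ or $A=\mathbf 1$ gives the one-sided versions.

\section{Discrete families and sharpness}\label{sec:disc}

A family is \emph{two-sided discrete} \cite[Definition~8.28]{RS17} if every $P(-,b)$ is covariant and every $P(a,-)$ is contravariant.

\begin{corollary}[Two-sided discrete families]\label{cor:disc}
For a two-sided discrete family $P$ over arbitrary types, the following are equivalent: $P$ is two-sided cartesian; $P$ is inner; there is a family of equivalences $P_{u,v}(d,e)\simeq(u_!d=v^*e)$.
\end{corollary}

\begin{proof}
A covariant family is cocartesian, and all its dependent arrows are cocartesian. So condition (4) of Theorem~\ref{thm:main} reduces to innerness. In condition (2), part (a) is clear, and (b) holds because fiberwise maps commute with transport. Part (c) is the stated equivalence, since the bifibers are discrete.
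\end{proof}

The next two examples are taken in the model of simplicial spaces.

\begin{example}[The two variables must be tested together]
Let $A=B=\I$, and let $P(x,y)$ be the proposition $x=1\vee y=0$. Since maps $\I\to\I$ are monotone, $P$ is two-sided discrete. It satisfies (a) and (b), and it satisfies (c) whenever $u$ or $v$ is an identity. If $u$ and $v$ are both the arrow $0\to1$, then $P_{u,v}(d,e)$ is the false proposition $\prod_t(t=1\vee t=0)$, so (c) fails. Indeed, the total type of $P$ is $\Lambda^2_1$, and $P$ is not inner.

Thus innerness cannot be omitted from the adjoint criteria (4) and (5). In particular, the statement in \cite[Corollary~7.3]{Wei24} that two-sided discrete families are two-sided cartesian depends on the standing innerness assumption of that paper.
\end{example}

\begin{example}[Commutation is not automatic]
Consider the pentagon poset with chains $d<z<e$ and $d<p<q<e$. Map it to $\I\times\I$ by sending $d$ to $(0,0)$, $z$ to $(0,1)$, $e$ to $(1,1)$, and $p,q$ to $(1,0)$. This family is cocartesian on the left and cartesian on the right, so (a) and (c) hold. But $u_!v^*z=p$ and $v^*u_!z=q$. So (b) cannot be omitted.
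\end{example}

\section{Two-sided straightening}\label{sec:straight}

\subsection{Triangulated type theory}

We now work in the triangulated type theory of \cite{GWB24,GWB26}. Here $\I$ is only a bounded distributive lattice. A type is \emph{simplicial} if it is null for all propositions $i\le j\vee j\le i$, and a \emph{category} is a simplicial Rezk type.

From now on, all fibers of the families under study are small and simplicial. The preceding theorems remain valid: we used totality of $\I$ only to split dependent squares into triangles, and simplicial fibers permit this.

We write $\flat X$ for the type of crisp elements of a crisp type $X$. The modality $\flat$ preserves pullbacks and dependent sums. We use the following axioms and results of \cite{GWB24,GWB26}.

\begin{enumerate}
\item[(T1)] A crisp map $Y\to Y'$ is an equivalence if $\flat(\I^n\to Y)\to\flat(\I^n\to Y')$ is an equivalence for all $n$.
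\item[(T2)] The cubes $\I^n$ are categories. The crisp elements of $\I$ are $0$ and $1$. Every crisp map $\Delta^n\to\I$ is constant or a coordinate projection (a consequence of Phoa's principle).
\item[(T3)] There are subtypes $\Sp$ and $\Cat$ of $\UU$, both categories. A crisp family over any crisp type factors through $\Sp$ if and only if it is covariant, and through $\Cat$ if and only if it is cocartesian \cite[Theorem~4.2]{GWB26}. Transport gives equivalences $\hom_\Sp(Y,Y')\simeq(Y\to Y')$.
\item[(T4)] Every type $X$ has a universal map $X\to\widehat X$ to a category. A crisp predicate on the crisp objects of a crisp category spans a full subcategory: a subtype that is a category with the same hom-types and the prescribed crisp objects.
\item[(T5)] Let $Z$ be a crisp type and $\varphi$ a crisp predicate on $Z^\I$. There is a crisp subtype of $Z$ through which a crisp map $f:X\to Z$ factors if and only if $\varphi(f\circ u)$ holds for all $u:\I\to X$. It is obtained by transposing $\varphi$ across the right adjoint of $(-)^\I$.
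\item[(T6)] The modality $\op$ is an involution on crisp types and maps that reverses $\I$.
\end{enumerate}

By Theorem~\ref{thm:one}, it does not matter in (T3) whether cocartesian families are defined by lifts, by local lifts or by adjoints.

\subsection{The opposite category}

Fix a small crisp category $K$. For crisp $b:K$, the family $\rho_b=\hom_K(b,-)$ is a crisp object of $\Sp^K$. Let $K^\circ$ be the full subcategory spanned by these objects. By (T3),
\begin{equation}\label{eq:hom}
\hom_{K^\circ}(\rho,\rho')\simeq\prod_{c:K}(\rho(c)\to\rho'(c)).
\end{equation}
The Yoneda Lemma gives $\hom_{K^\circ}(\rho_b,\rho)\simeq\rho(b)$. Hence $\hom_{K^\circ}(\rho_b,\rho_{b'})\simeq\hom_K(b',b)$ and $\flat K^\circ\simeq\flat K$. This is our model of the opposite category. For any small crisp type $B$ we put $B^\circ=(\widehat B)^\circ$.

\begin{lemma}[Size]
The type $K^\circ$ is equivalent to a small type.
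\end{lemma}

\begin{proof}
By \eqref{eq:hom}, the hom-types of $K^\circ$ are small. Hence so are its identity types and the hom-types of its powers. The type $\flat K^\circ$ is small, and $\flat(\I\to C)\simeq\sum_{c,c':\flat C}\flat\hom_C(c,c')$ for crisp $C$. By induction, every $\flat(\I^n\to K^\circ)$ is small. The evaluation map
\[
\sum_n\flat(\I^n\to K^\circ)\times\I^n\to K^\circ
\]
is surjective, by (T1) applied to the inclusion of its image. The image of a small type in a type with small identity types is small \cite{Rij17}.
\end{proof}

Besides the covariant pairing $\rho(b)$, we use its Isbell conjugate
\[
\Psi(\rho,b)=\prod_{c:K}\bigl(\rho(c)\to\hom_K(b,c)\bigr).
\]
It is contravariant in $\rho$, because maps from a covariant family into a discrete type form a contravariant family, and such families are closed under products \cite[\S8]{RS17}. The Yoneda Lemma gives $\Psi(\rho_b,b')\simeq\hom_K(b',b)$. There are two composition maps:
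\begin{itemize}
\item for $x:\rho(b)$ and $y:\Psi(\rho,b')$, the arrow $y(x):\hom_K(b',b)$;
\item for $y:\Psi(\rho,b)$ and $x:\rho'(b)$, the arrow $\mu(y,x):\hom_{K^\circ}(\rho,\rho')$ that corresponds under \eqref{eq:hom} to $x'\mapsto y(x')_!\,x$.
\end{itemize}

\subsection{Straightening over a category}

Let $A$ be any crisp type. Let $F$ be a crisp cocartesian family over $A\times K^\circ$, and let $P:A\to K\to\UU$ be crisp and two-sided cartesian. Define subtypes
\[
\Un F(a,b)\subseteq\prod_{\rho:K^\circ}\bigl(\rho(b)\to F(a,\rho)\bigr),\qquad
\St P(a,\rho)\subseteq\prod_{b:K}\bigl(\Psi(\rho,b)\to P(a,b)\bigr).
\]
The first consists of the maps that send every dependent arrow of $\rho\mapsto\rho(b)$ to a cocartesian arrow of $F(a,-)$. The second consists of the maps that send every dependent arrow of $\Psi(\rho,-)$ to a cartesian arrow of $P(a,-)$.

\begin{lemma}[Fullness]\label{lem:full}
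The families $\Un F$ and $\St P$ have the same dependent hom-types as the ambient families, and their fibers are categories.
\end{lemma}

\begin{proof}
We treat $\Un F$; the other case is dual. Let $g$ be a dependent arrow of the ambient family with endpoints in $\Un F$. We must show that $s\mapsto g_t(x_s)$ is cocartesian, for each $t:\I$ and each dependent arrow $x$. This says that the vertical arrow comparing it with the cocartesian lift is invertible. All the parameters together, including $g$, $t$ and $x$, range over a crisp type. By Lemma~\ref{lem:detect}(3) we may assume that they are crisp. Then $t$ is $0$ or $1$, and the claim is the hypothesis.

The ambient fibers are categories. Applying the above in each coordinate, a square in such a fiber lies in the subtype once its vertices do. The same follows for triangles, so the subtype is Rezk. It is simplicial because its defining proposition asserts that certain maps of simplicial types are equivalences.
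\end{proof}

\begin{proposition}[The two constructions]\label{prop:constr}
The family $\Un F$ is two-sided cartesian, and $\St P$ is cocartesian. Moreover:
\begin{enumerate}
\item[(U)] An arrow $g$ of $\Un F$ over $(u,\id)$ is cocartesian, and one over $(\id,v)$ is cartesian, if and only if $t\mapsto g_t(x_t)$ is cocartesian in $F$ for all $\rho$ and all sections $x$ of $\rho$ over the $K$-component.
\item[(S)] An arrow $g$ of $\St P$ over $(u,w)$ is cocartesian if and only if $t\mapsto g_t(y_t)$ is cocartesian in $P(-,b)$ for all $b$ and all sections $y$ of $\Psi(-,b)$ over $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
On $\Un F$ define $u_!g=u_!\circ g$ and $v^*g=g\circ v_!$. These maps preserve the subtype, the first by Corollary~\ref{cor:transp} and the second because $v_!$ is a fiberwise map. Conditions (a) and (b) of Theorem~\ref{thm:main}(2) are immediate. By Lemma~\ref{lem:full} and Proposition~\ref{prop:cyl}, applied over $A\times K^\circ\times K$,
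\[
(\Un F)_{u,v}(g,g')\simeq\prod_\rho\prod_{x:\rho(v0)}F_{u,\id_\rho}\bigl(g(x),g'(v_!x)\bigr)\simeq\hom(u_!g,v^*g').
\]
This is (c), so $\Un F$ is two-sided cartesian.

Likewise, the dual of Proposition~\ref{prop:cyl} gives
\[
(\St P)_{u,w}(g,g')\simeq\prod_b\prod_{y:\Psi(w1,b)}P_{u,\id_b}\bigl(g(w^*y),g'(y)\bigr)\simeq\hom(u_!\circ g\circ w^*,g').
\]
The map $u_!\circ g\circ w^*$ lies in $\St P$ because $u_!$ is a cartesian functor. So $\St P$ is cocartesian by Theorem~\ref{thm:one}.

By Lemma~\ref{lem:rep} and its dual, an arrow as in (U) or (S) is (co)cartesian exactly when its image under these equivalences is invertible. Invertibility is componentwise, which gives (U) and (S).
\end{proof}

\begin{proposition}[The constructions are inverse]\label{prop:inverse}
There are crisp fiberwise equivalences $P\simeq\Un\St P$ and $F\simeq\St\Un F$. For crisp $b$ we have $\St P(a,\rho_b)\simeq P(a,b)$ and $\Un F(a,b)\simeq F(a,\rho_b)$.
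\end{proposition}

\begin{proof}
For crisp $b$, we have $\sum_\rho\rho(b)\simeq\rho_b\downarrow K^\circ$ and $\sum_{b'}\Psi(\rho_b,b')\simeq K\downarrow b$. So Theorem~\ref{thm:yon} gives the last two equivalences, by evaluation at identities. Define
\[
\eta(e)(x)(y)=y(x)^*e,\qquad \varepsilon(z)(y)(x)=\mu(y,x)_!\,z .
\]
In the first formula $e:P(a,b)$, $x:\rho(b)$ and $y:\Psi(\rho,b')$. In the second, $z:F(a,\rho)$, $y:\Psi(\rho,b)$ and $x:\rho'(b)$.

\emph{The map $\eta$.} Let the parameters depend on $t:\I$, and consider the arrow $r_t=y_t(x_t)^*e_t$.
\begin{enumerate}
\item[(i)] If $a$ is constant and $e$ is cartesian (for instance constant), then $r$ is cartesian by the dual of Corollary~\ref{cor:transp}. If $b'$ is constant as well, then $r$ is invertible, hence cocartesian.
\item[(ii)] If only $a$ and $e$ vary and $e$ is cocartesian, then $r$ is cocartesian by the dual of Theorem~\ref{thm:main}(4).
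\end{enumerate}
Varying $(b',y)$ in (i) shows that $\eta(e)(x)$ lies in $\St P$. Varying $(\rho,x,y)$ shows, by (S), that $\eta(e)$ lies in $\Un\St P$. Varying $(b,e,x,y)$ shows, by (U) and (S), that $\eta$ preserves cartesian arrows over $(\id,v)$. Sections of a discrete type over $\I$ are constant, so (ii), (U) and (S) show that $\eta$ preserves cocartesian arrows over $(u,\id)$.

For crisp $a$ and $b$, composing $\eta$ with the evaluation equivalences
\[
\Un\St P(a,b)\simeq\St P(a,\rho_b)\simeq P(a,b)
\]
gives $\id^*$. So $\eta$ is an equivalence on crisp bifibers. Since $\eta$ preserves lifts and composition, it commutes with \eqref{eq:theta}. It is therefore an equivalence on dependent hom-types over crisp arrows with crisp endpoints. By Lemma~\ref{lem:detect}(2), $\eta$ is an equivalence.

\emph{The map $\varepsilon$.} Let the parameters depend on $t$, with $z$ cocartesian in $F$ (for instance constant). Then $t\mapsto\mu(y_t,x_t)_!\,z_t$ is cocartesian, by Corollary~\ref{cor:transp} for the square $(t,s)\mapsto(a_t,\mu(y_t,x_t)(s))$. Varying $(\rho',x)$ shows that $\varepsilon(z)(y)$ lies in $\Un F$. Varying $(b,y,x)$ shows, by (U), that $\varepsilon(z)$ lies in $\St\Un F$. Varying $(a,\rho,z,y,x)$ shows, by (S) and (U), that $\varepsilon$ is a cocartesian functor.

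Every crisp object of $K^\circ$ is some $\rho_b$. Composing $\varepsilon$ with the evaluation equivalences
\[
\St\Un F(a,\rho_b)\simeq\Un F(a,b)\simeq F(a,\rho_b)
\]
gives $\id_!$. As before, Lemma~\ref{lem:detect}(2) shows that $\varepsilon$ is an equivalence.
\end{proof}

\subsection{Straightening over arbitrary types}

Write $\TS(A,B)$ for the type of crisp two-sided cartesian families $A\to B\to\UU$. By Theorem~\ref{thm:main}(3), $P$ is two-sided cartesian if and only if $P\circ u:\I\to B\to\UU$ is so for every $u:\I\to A$. Thus (T5) gives a subtype $\Cart(B)\subseteq(B\to\UU)$ with
\[
\TS(A,B)\simeq\flat(A\to\Cart(B))
\]
for all crisp $A$.

\begin{theorem}[Two-sided straightening]\label{thm:straight}
For every small crisp type $B$, unstraightening followed by restriction along $B\to\widehat B$ is an equivalence $\Cat^{B^\circ}\simeq\Cart(B)$. Hence, naturally in the crisp type $A$,
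\[
\TS(A,B)\simeq\flat(A\times B^\circ\to\Cat).
\]
For crisp $a$ and $b$, the functor corresponding to $P$ has value $P(a,b)$ at $(a,\rho_b)$. Restriction $\TS(\widehat A,\widehat B)\to\TS(A,B)$ is an equivalence.
\end{theorem}

\begin{proof}
First let $B=K$ be a category. Applying $\Un$ to the tautological family over $\Cat^{K^\circ}\times K^\circ$ gives a crisp map $\Cat^{K^\circ}\to\Cart(K)$. Since $\Un$ commutes with restriction in $A$, this map induces $\Un$ on crisp maps out of any crisp $A$. By (T3) and Proposition~\ref{prop:inverse}, the induced map is an equivalence. By (T1), $\Cat^{K^\circ}\simeq\Cart(K)$.

In particular, $\Cart(K)$ is a category. So $\TS(\widehat A,K)\to\TS(A,K)$ is an equivalence for every crisp type $A$ and crisp category $K$.

The involution $\op$ preserves categories and exchanges cocartesian and cartesian arrows. Applied to total types, it identifies $\TS(A,B)$ with $\TS(B^\op,A^\op)$, compatibly with restriction. Hence $\TS(J,\widehat B)\to\TS(J,B)$ is an equivalence for every small crisp category $J$ and crisp type $B$. Taking $J=\I^n$ and using (T1), we find that restriction $\Cart(\widehat B)\to\Cart(B)$ is an equivalence.

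This proves the first claim and the displayed equivalence. The values are given by Proposition~\ref{prop:inverse}. The last claim follows because $\Cart(B)\simeq\Cart(\widehat B)$ is a category.
\end{proof}

Both $\St$ and $\Un$ preserve discreteness of fibers. The same proof therefore identifies $\flat(A\times B^\circ\to\Sp)$ with the crisp two-sided discrete families that satisfy the conditions of Corollary~\ref{cor:disc}.

\section{Conclusion}

The characterization and the Yoneda Lemma for two-sided cartesian families need no hypothesis on the bases, and these families are the bifunctors they were meant to present. The straightening theorem concerns crisp families, a restriction that is already necessary in one variable \cite[\S1]{GWB26}. It uses corepresentable functors to model the opposite category. We have not compared this model with the modal opposite $B^\op$; that comparison is a form of the Yoneda embedding, which is constructed in \cite{GWB25} using an additional twisted arrow modality.

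\appendix

\section{Detecting equivalences}\label{app:detect}

The following are variants for families of the detection principles in \cite{GWB24,GWB25}.

\begin{lemma}[Detection]\label{lem:detect}
Let $f:Q\to Q'$ be a crisp fiberwise map of crisp families over a crisp type $X$.
\begin{enumerate}
\item If $f$ induces an equivalence on crisp sections over every crisp simplex of $X$, then $f$ is an equivalence.
\item If $Q$ and $Q'$ are inner, it suffices in \textup{(1)} to consider crisp points and crisp arrows.
\item Let $Q$ be isoinner, and let $k$ be a crisp family of arrows $k_x$ in $Q(x)$. If $k_x$ is invertible for all crisp $x$, then it is invertible for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (T1), it suffices to consider crisp sections over a crisp cube $\I^n\to X$. Each total preorder on the $n$ coordinates defines a subshape of $\I^n$ that is a simplex. These subshapes are closed under intersection. As the fibers are simplicial, sections over $\I^n$ are the same as sections over their union. Sections over a union of two subshapes form a pullback, and $\flat$ preserves pullbacks. Now use induction on the number of subshapes in a union.

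(2) Apply Lemma~\ref{lem:calc}(1).

(3) First consider any family of vertical arrows $k_t:p_t\to g_t$ over an arrow of $X$, with $k_0$ and $k_1$ invertible. We may assume that $k_0$ and $k_1$ are identities. By Lemma~\ref{lem:calc}(3), the squares with sides $p,\id,\id$ form a contractible type. So $k$ equals the family of identities, and every $k_t$ is invertible.

By induction, $k$ is invertible on a cube once it is so at the vertices. Thus every crisp cube of $X$ lies in the subtype on which $k$ is invertible. By (T1), this subtype is all of $X$.
\end{proof}

\section{Dependent arrows in function types}\label{app:cyl}

Throughout, $Q$ is a crisp inner family over a crisp type $X$. The arrow $u:\I\to X$ is arbitrary and need not be crisp. The next lemma is a dependent and dual form of the based Segal condition of \cite{PS25}. Arbitrary Segal types need not satisfy that condition \cite{BSWY26}.

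\begin{lemma}[Crisp inner families are based]\label{lem:based}
For all $u$ and $t:\I$, restriction is an equivalence
\[
\prod_{s\,:\,t\le s}Q(us)\;\simeq\prod_{s\,:\,s=1\,\vee\,t=0}Q(us).
\]
\end{lemma}

\begin{proof}
This is a crisp fiberwise map over $X^\I\times\I$. By Lemma~\ref{lem:detect}(1), it suffices to consider sections over a crisp simplex $(u,t):\Delta^n\to X^\I\times\I$. If $t$ is constant at $0$ or $1$, the two sides agree. Otherwise $t$ is a coordinate $\gamma_k$, by (T2).

There is a retraction $\I^n\to\Delta^n$ that preserves $\gamma_k$. It replaces $\gamma_j$ by $\gamma_j\vee\dots\vee\gamma_k$ for $j\le k$, and by $\gamma_k\wedge\dots\wedge\gamma_j$ for $j\ge k$. So our map is a retract of the corresponding map on sections over $\I^n$. That map is a product, over the other $n-1$ coordinates, of restrictions from the triangle $\{\gamma_k\le s\}$ to its inner horn $\{s=1\vee\gamma_k=0\}$. These are equivalences because $Q$ is inner.
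\end{proof}

\begin{proposition}[Cylinder formula]\label{prop:cyl}
Let $R$ be a family over $X$ such that $R\circ u$ is covariant, and write $Q^R$ for the family $x\mapsto(R(x)\to Q(x))$. Restriction to the lifts of $u$ in $R$ is an equivalence
\[
(Q^R)_u(g_0,g_1)\;\simeq\prod_{r:R(u0)}Q_u\bigl(g_0(r),g_1(u_!r)\bigr).
\]
\end{proposition}

\begin{proof}
Pull $R$ and $Q$ back to $\I$. Let $R'$ be the constant family at $R(0)$, and let $\varphi:R'\to R$ be transport from $0$. For $t\le s$ put
\[
Z_R(t,s)=\prod_{x\,:\,t\le x\le s}R(x).
\]
The indexing type has the initial contraction $H(x)(y)=t\vee(x\wedge y)$. So Theorem~\ref{thm:yon} gives $Z_R(t,s)\simeq R(t)$, and likewise for $R'$.

For a subshape $D$ of the triangle $T=\{(t,s)\mid t\le s\}$, put
\[
N_R(D)=\prod_{(t,s):D}\bigl(Z_R(t,s)\to Q(s)\bigr).
\]
For $D'\subseteq D$, restriction and precomposition with $\varphi$ give a square
\[
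[D,D']\qquad
\begin{array}{ccc}
N_R(D)&\longrightarrow&N_{R'}(D)\\
\downarrow&&\downarrow\\
N_R(D')&\longrightarrow&N_{R'}(D').
\end{array}
\]

We claim that $[T,\{s=1\}]$ is a pullback. Apply Lemma~\ref{lem:based} for each $t$ and each element of $R(t)$ or $R'(t)$. This lets us replace $T$ by the horn $\{s=1\}\cup\{t=0\}$. Sections over the horn form the pullback of sections over its two edges. On the edge $t=0$, the map $\varphi$ induces equivalences $Z_{R'}(0,s)\simeq Z_R(0,s)$. The claim follows.

Next, $[\{t=s\},\{t=s=1\}]$ is a retract of $[T,\{s=1\}]$. The retraction is restriction. The section sends $h$ to the map
\[
(t,s)\mapsto\bigl(z\mapsto h(s,s)(z|_{\{s\}})\bigr).
\]
Both commute with $\varphi$ and with restriction to $s=1$. So the retract is a pullback as well. It is the square
\[
\begin{array}{ccc}
\prod_s(R(s)\to Q(s))&\longrightarrow&\bigl(R(0)\to\prod_sQ(s)\bigr)\\
\downarrow&&\downarrow\\
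(R(1)\to Q(1))&\xrightarrow{\ -\circ u_!\ }&(R(0)\to Q(1)).
\end{array}
\]
Taking fibers over $g_1$, and then over $g_0$, gives the formula.
\end{proof}

\begin{thebibliography}{HHLN23}

\bibitem[BSWY26]{BSWY26} F.~Bakke, J.~Sterling, M.~D.~Williams, L.~Ye, \emph{The synthetic Sierpi\'nski cone}, arXiv:2605.00773.

\bibitem[BGN18]{BGN18} C.~Barwick, S.~Glasman, D.~Nardin, \emph{Dualizing cartesian and cocartesian fibrations}, Theory Appl. Categ. 33 (2018).

\bibitem[BW23]{BW23} U.~Buchholtz, J.~Weinberger, \emph{Synthetic fibered $(\infty,1)$-category theory}, Higher Structures 7 (2023), arXiv:2105.01724.

\bibitem[CRS26]{CRS26} E.~Cavallo, E.~Riehl, C.~Sattler, \emph{Directed univalence for simplicial objects in an $\infty$-topos}, arXiv:2607.02420.

\bibitem[CN26]{CN26} F.~R.~Chu Rivera, P.~R.~North, \emph{Directed type theory, with a twist}, arXiv:2602.17480.

\bibitem[GWB24]{GWB24} D.~Gratzer, J.~Weinberger, U.~Buchholtz, \emph{Directed univalence in simplicial homotopy type theory}, arXiv:2407.09146.

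\bibitem[GWB25]{GWB25} D.~Gratzer, J.~Weinberger, U.~Buchholtz, \emph{The Yoneda embedding in simplicial type theory}, LICS 2025.

\bibitem[GWB26]{GWB26} D.~Gratzer, J.~Weinberger, U.~Buchholtz, \emph{The $\infty$-category of $\infty$-categories in simplicial type theory}, arXiv:2602.02218.

\bibitem[HHLN23]{HHLN23} R.~Haugseng, F.~Hebestreit, S.~Linskens, J.~Nuiten, \emph{Lax monoidal adjunctions, two-variable fibrations and the calculus of mates}, Proc. Lond. Math. Soc. 127 (2023), arXiv:2011.08808.

\bibitem[JKL26]{JKL26} T.~de Jong, N.~Kraus, A.~Ljungstr\"om, \emph{The Leibniz adjunction in homotopy type theory, with an application to simplicial type theory}, arXiv:2601.21843.

\bibitem[Lac12]{Lac12} S.~Lack, \emph{Non-canonical isomorphisms}, J. Pure Appl. Algebra 216 (2012).

\bibitem[LOPS18]{LOPS18} D.~R.~Licata, I.~Orton, A.~M.~Pitts, B.~Spitters, \emph{Internal universes in models of homotopy type theory}, FSCD 2018.

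\bibitem[Los26]{Los26} B.~Lossin, \emph{Fibrations in directed type theory}, arXiv:2604.18668.

\bibitem[Mar22]{Mar22} L.~Martini, \emph{Cocartesian fibrations and straightening internal to an $\infty$-topos}, arXiv:2204.00295.

\bibitem[PS25]{PS25} L.~Pugh, J.~Sterling, \emph{When is the partial map classifier a Sierpi\'nski cone?}, LICS 2025.

\bibitem[Ras23]{Ras23} N.~Rasekh, \emph{Yoneda lemma for simplicial spaces}, Appl. Categ. Structures 31 (2023).

\bibitem[RS17]{RS17} E.~Riehl, M.~Shulman, \emph{A type theory for synthetic $\infty$-categories}, Higher Structures 1 (2017).

\bibitem[RV22]{RV22} E.~Riehl, D.~Verity, \emph{Elements of $\infty$-Category Theory}, Cambridge University Press, 2022.

\bibitem[Rij17]{Rij17} E.~Rijke, \emph{The join construction}, arXiv:1701.07538.

\bibitem[SW26]{SW26} C.~Sattler, D.~W\"arn, \emph{A synthetic construction of universal cocartesian fibrations}, arXiv:2603.28688.

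\bibitem[Str74]{Str74} R.~Street, \emph{Fibrations and Yoneda's lemma in a $2$-category}, Lecture Notes in Math. 420, Springer, 1974.

\bibitem[Wei24]{Wei24} J.~Weinberger, \emph{Two-sided cartesian fibrations of synthetic $(\infty,1)$-categories}, arXiv:2204.00938.

\bibitem[Wei24b]{Wei24b} J.~Weinberger, \emph{Generalized Chevalley criteria in simplicial homotopy type theory}, arXiv:2403.08190.

\end{thebibliography}

\end{document}
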